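# Branched polymers with loops coupled to the critical Ising model: exact solution for every matrix size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branched polymers with loops, coupled to Ising spins at the zero-temperature critical point, have a continuum description as an $N\times N$ two-matrix model in which $1/N^2$ weights the genus. Ambjørn, Izawa and Sato solved this model non-perturbatively for $N=1$, where the partition function obeys a third-order linear differential equation. We solve it for every $N$. The partition function is an explicit polynomial of degree $N$ in the $N=1$ function and its first two derivatives. We prove that its minimal linear differential equation has order exactly $(N+1)(N+2)/2$, whereas the order is $2N+1$ without the Ising coupling.

All multi-loop amplitudes follow from the $N=1$ function and one further quadrature. For every $N\ge2$ the all-genus disk amplitude obeys a closed Wheeler–DeWitt equation of order exactly four. We also determine the exact orders for a real and positive definition of the model, and in a magnetic field.

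## 1 Introduction

In a few models of two-dimensional quantum geometry the sum over topologies can be carried out in closed form. Branched polymers (BPs) with loops are the simplest case, and their continuum partition function is an Airy function [1, 2]. The same continuum theory appears as generalized causal dynamical triangulations (CDT). It is described by a cubic one-matrix model [3], whose Fokker–Planck Hamiltonian was recently identified with the Hamiltonian of CDT string field theory [4]. Its all-genus loop amplitudes were obtained in Ref. [5] by taking the matrix size $N$ to be one.

Ising spins are coupled to random graphs through a two-matrix model [6]. A deformation of that model has a critical point at zero temperature, where the continuum limit is again a two-matrix model [7, 8]. Ambjørn, Izawa and Sato [9] derived its loop equation and proposed a string field theory for it. For $N=1$ they defined a convergent partition function, showed that it obeys a third-order linear equation, and obtained the loop functions and their Wheeler–DeWitt equation.

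The value $N=1$ is special. It removes the interaction between distinct eigenvalues, including the non-local part generated by the spins, and every multi-loop function reduces to a function of the total length. For $N>1$ the loop equation couples the one-loop function to the two-loop function and does not close.

In this article we solve the model for all $N$. We express the partition function and all loop functions through the $N=1$ partition function, and we find the linear differential equations with rational coefficients that they satisfy. The orders of these equations are given below, and each is proved to be the smallest possible.

| Definition of the model | Partition function | Disk amplitude, $N\ge2$ |
|---|---|---|
| contour of Ref. [9] | $\binom{N+2}{2}$ | 4 |
| real, positive measure | $\left\lfloor\frac{(N+2)(N+4)(2N+3)}{24}\right\rfloor$ | 5 |
| contour of Ref. [9], with a magnetic field | $\binom{N+3}{3}$ | 5 |

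The last column requires the cosmological constant to avoid a discrete set, which contains no real point in the second row.

Several ingredients are known. The eigenvalue integral is that of the $O(1)$ model [10], also called the Bures ensemble, and its Pfaffian structure is standard [11, 12]. Mehta's determinant formula for coupled matrices [13] suggests a polynomial structure of degree $N$. Eynard [14] counted the solutions of the finite-$N$ loop equations, finding $\binom{N+3}{3}$ for two cubic potentials. Such a count does not determine the minimal equation of a given integral. A nonlinear partial differential equation for the Ising model on cubic maps of all genera was found in Ref. [15]. Our use of differential Galois theory follows the treatment of Airy-type equations and their symmetric powers in Refs. [16, 17]. What we add is the reduction of the Pfaffian and of all loop functions to the $N=1$ function, and the exact orders in the table.

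The plan is as follows. In Section 2 we define the model at finite $N$ and compute its free energy and leading instanton. In Section 3 we solve for the partition function and find its minimal equation. Section 4 treats the loop functions and the Wheeler–DeWitt equation, and Section 5 adds a magnetic field. We conclude in Section 6.

## 2 Two-matrix model

The continuum model of Refs. [7, 9] is

$$
I_N=\int DX\,DY\,\exp\frac{N}{g_s}\operatorname{tr}\Big(X^2Y-\lambda Y+\frac{\gamma}{2}g_s^{1/3}Y^2+\frac13Y^3\Big).\tag{2.1}
$$

Here $\lambda$ is the cosmological constant, $g_s$ is the string coupling, and $\gamma=2\cdot5^{-1/3}$ carries the Ising interaction. Rescaling both matrices by $(g_s/N)^{1/3}$ leaves two parameters,

$$
t=\lambda\,(N/g_s)^{2/3},\qquad \kappa=\gamma N^{1/3}.\tag{2.2}
$$

We treat $t$, $\kappa$ and $N$ as independent, so "the $N=1$ function" always means the one with the same $t$ and $\kappa$. The coupling $\kappa$ is any non-zero real number, except in Section 3.5.

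Let $-x_i$ be the eigenvalues of the rescaled $Y$. The Gaussian integral over $X$ gives $\prod_{i,j}(x_i+x_j)^{-1/2}$. Up to a constant, $I_N$ becomes

$$
Z_N(t)=\frac1{N!}\int_{\Gamma^N}\prod_{i<j}\frac{(x_i-x_j)^2}{x_i+x_j}\prod_{i=1}^N\omega(x_i)\,dx_i,
\qquad
\omega(x)=x^{-1/2}e^{tx+\frac\kappa2x^2-\frac13x^3}.\tag{2.3}
$$

We write $Z=Z_1$ and $Z_0=1$, and use the principal branch of $x^{-1/2}$.

### 2.1 Integration domains

Let $\Gamma_0$ and $\Gamma_1$ be the rays from the origin with $\arg x=0$ and $\arg x=-2\pi/3$. We consider the family of domains

$$
\Gamma=\Gamma_0-\xi\,\Gamma_1,\qquad \xi\in\mathbb C.\tag{2.4}
$$

On both rays $x^3=|x|^3$. For $x$ and $y$ in the closed sector between the rays,

$$
|x+y|\ge\tfrac12\big(|x|+|y|\big).\tag{2.5}
$$

Hence (2.3) converges absolutely for every $N$ and is entire in $t$. The preceding integral over $X$ converges if $X$ is $e^{i\pi/6}$ times a Hermitian matrix.

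Two members of the family are of particular interest.

- For $\xi=1$, we can deform $\Gamma$ into the path $C$ that comes in along $\Gamma_1$ to $|x|=1$, follows the unit circle to $x=1$, and leaves along $\Gamma_0$. This is the contour of Ref. [9], whose partition function is $\sqrt\pi\,Z$.
- For $\xi=0$, the matrix $Y$ is negative definite. The measure is then positive for real $t$.

The moments $m_k=\int_\Gamma x^k\omega\,dx=Z^{(k)}(t)$ obey

$$
m_{k+3}=\kappa m_{k+2}+t\,m_{k+1}+\big(k+\tfrac12\big)m_k,\qquad k\ge0,\tag{2.6}
$$

because $x^{k+1}\omega$ vanishes at both ends of each ray. The case $k=0$ is the equation of Ref. [9],

$$
Z'''-\kappa Z''-tZ'-\tfrac12Z=0,\tag{2.7}
$$

which therefore holds for all $\xi$. By (2.6), each $m_k$ is a linear form in $Z,Z',Z''$ with coefficients polynomial in $t$.

### 2.2 Pfaffian representation

Define

$$
\mu_{jk}=\iint_{\Gamma^2}\frac{y-x}{y+x}\,x^jy^k\,\omega(x)\omega(y)\,dx\,dy.\tag{2.8}
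$$

For even $N$, let $\mathsf M=(\mu_{jk})_{0\le j,k\le N-1}$. For odd $N$, add a first row and column labelled $*$, with $\mathsf M_{*k}=-\mathsf M_{k*}=m_k$. Then

$$
Z_N=\operatorname{Pf}\mathsf M.\tag{2.9}
$$

This known formula [11, 12] follows from Schur's Pfaffian identity for $\prod_{i<j}(x_j-x_i)/(x_j+x_i)$ and de Bruijn's integration formula [18]. It holds for any complex weight for which the integrals converge absolutely.

### 2.3 Free energy and non-perturbative effects

Let $t\to+\infty$ and put $\Delta=\sqrt{\kappa^2+4t}$. On $\Gamma_0$ the exponent in $\omega$ has its global maximum at $x_*=(\kappa+\Delta)/2$. The second derivative there is $-\Delta$, and the value is

$$
q(t)=\frac{\Delta^3}{12}+\frac{\kappa t}{2}+\frac{\kappa^3}{12}
=\frac23t^{3/2}+\frac\kappa2t+\frac{\kappa^2}{4}t^{1/2}+O(1).\tag{2.10}
$$

After scaling $x$ by $\sqrt t$, this is a non-degenerate Laplace integral with large parameter $t^{3/2}$. On $\Gamma_1$ the real part of the exponent is at most $\mathrm{const}-t|x|/2$. By (2.5), the part of $Z_N$ with $r$ eigenvalues on $\Gamma_1$ is therefore at most a power of $t$ times $e^{(N-r)q}$.

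In the part with $r=0$, Laplace's method replaces $x_i+x_j$ by $2x_*$ and $x_i^{-1/2}$ by $x_*^{-1/2}$. The remaining Gaussian integral equals $(2\pi)^{N/2}\Delta^{-N^2/2}\prod_{j<N}j!$. Since $2x_*\Delta\sim4t$, we obtain for every $\xi$

$$
Z_N=(4\pi)^{N/2}\Big(\prod_{j=1}^{N-1}j!\Big)(4t)^{-N^2/2}\,e^{Nq(t)}\,\big(1+o(1)\big).\tag{2.11}
$$

In particular, $Z_N$ never vanishes identically. The free energy is $-\log Z_N=-Nq+\frac{N^2}{2}\log t+O(1)$, in agreement with Ref. [9] at $N=1$.

In the part with $r=1$, let $y$ be the eigenvalue on $\Gamma_1$. By (2.5), $(x_j-y)^2/(x_j+y)=x_j+O(|y|)$ uniformly. Moreover $\int_{\Gamma_1}\omega\,dy\sim-i\sqrt{\pi/t}$. This part is thus asymptotic to $i\xi\sqrt{\pi/t}\;x_*^{N-1}Z_{N-1}$, and (2.11) gives

$$
\frac{Z_N}{Z_N|_{\xi=0}}-1=i\xi\,\frac{(4t^{3/2})^{N-1}}{(N-1)!}\,e^{-q(t)}\,\big(1+o(1)\big).\tag{2.12}
$$

All the domains (2.4) therefore share one perturbative expansion. The instanton action is $q(t)$. Its leading term $\frac23t^{3/2}$ was found in Ref. [9], and the Ising coupling adds two more terms that grow with $t$.

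## 3 Non-perturbative partition function

The entries (2.8) are double integrals with a non-polynomial kernel. We now show that they can all be evaluated, because the even part of the potential is quadratic.

### 3.1 A first-order equation

Introduce

$$
c(x)=\int_\Gamma\frac{\omega(y)}{x+y}\,dy,\qquad \chi(x)=x\,c(x)\,\omega(x),\qquad
A(x)=\frac{(x\omega)'}{\omega}=\frac12+tx+\kappa x^2-x^3 .
$$

An integration by parts in $y$ gives

$$
(xc)'=\int_\Gamma\frac{y\,\omega(y)}{(x+y)^2}\,dy=\int_\Gamma\frac{A(y)\,\omega(y)}{x+y}\,dy=A(-x)\,c(x)+S(x).
$$

Here $S(x)=\int_\Gamma\frac{A(y)-A(-x)}{x+y}\,\omega(y)\,dy$ is the polynomial $s_0+s_1x+s_2x^2$, with

$$
s_0=tZ+\kappa Z'-Z'',\qquad s_1=Z'-\kappa Z,\qquad s_2=-Z.\tag{3.1}
$$

Using $x\omega'=(A-1)\omega$ and $A(x)+A(-x)-1=2\kappa x^2$, we find

$$
\chi'=2\kappa x\,\chi+S(x)\,\omega.\tag{3.2}
$$

We need the value of $\chi$ at the origin. Substitute $y=xs$ in $c(x)$, and let $x\to0$ along either ray. By (2.5) and dominated convergence, each ray contributes $\int_0^\infty s^{-1/2}(1+s)^{-1}ds=\pi$ to $x^{1/2}c(x)$. Hence $\chi\to\pi(1-\xi)$.

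Now define the Laplace transforms

$$
\phi_k(\ell)=\int_\Gamma x^ke^{-\ell x}\omega\,dx=Z^{(k)}(t-\ell),\qquad
G(\ell)=\iint_{\Gamma^2}\frac{x\,e^{-\ell x}}{x+y}\,\omega(x)\omega(y)\,dx\,dy .
$$

The function $G$ is the transform of $\chi$. We multiply (3.2) by $e^{-\ell x}$ and integrate over $\Gamma$. The origin enters with total weight $1-\xi$, so

$$
\boxed{\;\big(2\kappa\,\partial_\ell+\ell\big)G=\epsilon+\sigma(\ell)\;}\qquad
\sigma=\sum_{k=0}^2s_k\phi_k,\qquad \epsilon=\pi(1-\xi)^2 .\tag{3.3}
$$

The symmetry $x\leftrightarrow y$ gives $G(0)=Z^2/2$. Therefore

$$
G(\ell)=e^{-\ell^2/4\kappa}\Big[\frac12Z(t)^2+\frac1{2\kappa}\int_0^\ell e^{s^2/4\kappa}\big(\epsilon+\sigma(s)\big)\,ds\Big].\tag{3.4}
$$

### 3.2 Reduction to $N=1$

For $n\ge1$ let

$$
b_n=\iint_{\Gamma^2}\frac{x^n}{x+y}\,\omega(x)\omega(y)\,dx\,dy=(-\partial_\ell)^{n-1}G\big|_{\ell=0}.
$$

Differentiating (3.3) $n$ times at $\ell=0$ yields

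$$
2\kappa\,b_{n+2}+n\,b_n=-\epsilon\,\delta_{n0}-\sum_{k=0}^2s_k\,m_{k+n},\qquad b_1=\tfrac12Z^2,\tag{3.5}
$$

where the term $nb_n$ is absent for $n=0$. So every $b_n$ is a quadratic form in $Z,Z',Z''$ plus a multiple of $\epsilon$. That multiple is zero for odd $n$, and is $\frac12(r-1)!\,(-\kappa)^{-r}\epsilon$ for $n=2r$.

Dividing the numerator in (2.8) by $x+y$, we write

$$
\frac{(y-x)\,x^jy^k}{x+y}=p_{jk}(x,y)-2(-1)^k\,\frac{x^{j+k+1}}{x+y},\tag{3.6}
$$

where $p_{jk}$ is a polynomial. Its integral is a sum of products of two moments. Hence

$$
\mu_{jk}=Q_{jk}(t;Z,Z',Z'')+\epsilon\,\beta_{jk},\qquad
\beta_{jk}=\begin{cases}(-1)^j\,(r-1)!\,(-\kappa)^{-r}, & j+k=2r-1,\\ 0, & j+k\ \text{even}.\end{cases}\tag{3.7}
$$

The quadratic forms $Q_{jk}$ are given by (2.6), (3.5) and (3.6) for $j<k$, and are extended antisymmetrically. Their coefficients are polynomial in $t$ and $\kappa^{\pm1}$, and do not depend on $\xi$. Inserting (3.7) in (2.9), we arrive at the solution

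$$
\boxed{\;Z_N=\sum_{k=0}^{\lfloor N/2\rfloor}\epsilon^k\,P_{N,k}(t;Z,Z',Z'')\;}\tag{3.8}
$$

Here $P_{N,k}$ is a homogeneous polynomial of degree $N-2k$ in its last three arguments, independent of $\xi$. On the contour of Ref. [9] we have $\epsilon=0$, and only the term of degree $N$ survives. The first two cases are

$$
Z_2=\frac1\kappa\big(2ZZ''-Z'^2-tZ^2-\epsilon\big)-ZZ',\tag{3.9}
$$

$$
Z_3=\Big(Z''+\frac Z\kappa\Big)Z_2+Z'^3+\frac Z\kappa\big(tZ'^2-Z''^2\big).\tag{3.10}
$$

As a check, differentiating (3.9) and using (2.7) gives $Z_2'=ZZ''-Z'^2$, which also follows at once from (2.3). To test the constant, take $\xi=0$ and $t\to-\infty$, where $Z=\sqrt{\pi/|t|}\,\big(1+\frac{3\kappa}{8t^2}+O(|t|^{-3})\big)$. Then (3.9) gives $Z_2\sim\pi/(4t^2)$, as does a direct evaluation of (2.3).

We shall need the fact that **none of the polynomials $P_{N,k}$ is zero**. To prove it, evaluate them on the function $Z$ with $\xi=0$, for which $\epsilon=\pi$. Extend $\beta$ by zeros to the row and column $*$. For an auxiliary variable $z$,

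$$
\sum_kz^kP_{N,k}=\operatorname{Pf}\big(\mathsf M+(z-\pi)\beta\big).
$$

As $t\to-\infty$, the moment $m_k$ is asymptotic to a positive multiple of $|t|^{-k-1/2}$, and $|\mu_{jk}|\le m_jm_k\to0$. There are two cases.

- For $N=2n$, the right-hand side tends to $(z-\pi)^n\operatorname{Pf}(\beta_{jk})_{0\le j,k\le2n-1}$.
- For $N=2n+1$, after division by $m_0$, it tends to $(z-\pi)^n\operatorname{Pf}(\beta_{jk})_{1\le j,k\le2n}$.

Since $\beta$ only connects even with odd indices, these two Pfaffians equal, up to a sign and a power of $\kappa$,

$$
\det\big[(a+b)!\big]_{0\le a,b<n}\qquad\text{and}\qquad\det\big[(a+b+1)!\big]_{0\le a,b<n}.
$$

These are the moment determinants of the positive weights $e^{-s}$ and $se^{-s}$ on $s>0$, so they are positive. Every coefficient of $z^k$ with $0\le k\le n$ thus has a non-zero limit, which proves the claim.

### 3.3 The Galois group of the third-order equation

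Let $K=\mathbb C(t)$. A *module* is a finite-dimensional vector space over $K$ with a derivation extending $d/dt$. The order of the minimal linear equation of a function is the dimension of the module spanned by its derivatives.

Let $\mathcal G$ be the differential Galois group of a linear equation over $K$. We use three standard facts [19].

1. Subspaces of solutions that are invariant under $\mathcal G$ are the solution spaces of right factors of the operator. The $n$-th symmetric power of the module of the equation is irreducible if $\mathcal G$ acts irreducibly on the $n$-th symmetric power of the solution space.
2. $\mathcal G$ is connected if the field generated by the solutions contains no algebraic function outside $K$.
3. Suppose there is a basis of formal solutions $t^{a_j}e^{q_j}(1+\cdots)$ at infinity, with $q_j$ polynomials in $t^{1/2}$ without constant term. In this basis $\mathcal G$ contains the formal monodromy $t\to e^{2\pi i}t$. It also contains the exponential torus, that is, the matrices $\operatorname{diag}(\varphi(q_j))$ for all homomorphisms $\varphi$ from the additive group generated by the $q_j$ to $\mathbb C^*$.

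For (2.7), the logarithmic derivative $u$ of a solution obeys

$$
u''+(3u-\kappa)u'+u^3-\kappa u^2-tu-\tfrac12=0.
$$

Solving this at large $t$ gives three formal solutions,

$$
f_\pm=t^{-1/2}e^{q_\pm}(1+\cdots),\qquad f_0=t^{-1/2}(1+\cdots),\qquad
q_\pm=\pm\frac23t^{3/2}+\frac\kappa2t\pm\frac{\kappa^2}{4}t^{1/2}.\tag{3.11}
$$

Because $\kappa\ne0$, the exponents $q_+$ and $q_-$ are independent over the integers. So $\mathcal G$ contains the torus $T=\{\operatorname{diag}(\tau_1,\tau_2,1)\}$.

*The group is irreducible.* A subspace invariant under $T$ is spanned by some of $f_+,f_-,f_0$. The formal monodromy exchanges the lines of $f_+$ and $f_-$. The only candidates for a proper invariant subspace are therefore $\langle f_0\rangle$ and $\langle f_+,f_-\rangle$.

The Wronskian $W$ of an invariant subspace has a rational logarithmic derivative, by fact 1. All solutions of (2.7) are entire, so $W$ is a polynomial times the exponential of a polynomial. The coefficient of $1/t$ in $W'/W$ at infinity is then an integer. But the two candidate Wronskians behave as $t^{-1/2}$ and $t^{-1/2}e^{\kappa t}$, so neither subspace is invariant.

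*The group is connected.* The field generated by the solutions consists of functions meromorphic in $\mathbb C$. An algebraic function of this kind is rational, so fact 2 applies.

*The group is $GL_3$.* The torus $T$ acts on the six off-diagonal matrix units $E_{ij}$ with six distinct non-trivial characters. The Lie algebra of $\mathcal G$ is therefore spanned by diagonal matrices and some of the $E_{ij}$. The basis vectors that can be reached from a given one by these $E_{ij}$ span an invariant subspace, so all of them can be reached. The relation $[E_{ij},E_{jk}]=E_{ik}$ for $i\ne k$ then produces every $E_{ij}$. Thus $\mathcal G\supset SL_3$, and together with $T$ this gives

$$
\mathcal G=GL_3.\tag{3.12}
$$

### 3.4 The differential equation at finite $N$

Let $\mathcal P_n$ be the space of homogeneous polynomials of degree $n$ in $\zeta_0,\zeta_1,\zeta_2$ over $K$, with the derivation

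$$
\nabla=\partial_t+\zeta_1\partial_{\zeta_0}+\zeta_2\partial_{\zeta_1}+\big(\kappa\zeta_2+t\zeta_1+\tfrac12\zeta_0\big)\partial_{\zeta_2}.\tag{3.13}
$$

It is the $n$-th symmetric power of the module of (2.7), and has dimension $\binom{n+2}{2}$. Symmetric powers of the defining representation of $GL_3$ are irreducible, so $\mathcal P_n$ is irreducible.

The substitution $\zeta_k\to Z^{(k)}$ turns $\nabla$ into $d/dt$. It does not annihilate $\zeta_0^n$, so it is injective on $\mathcal P_n$. The images for different $n$ are irreducible modules of different dimensions, and their sum is therefore direct.

A submodule of a direct sum of pairwise non-isomorphic irreducible modules is the sum of some of them. Hence the derivatives of $Z_N$ span precisely those $\mathcal P_n$ in which $Z_N$ has a non-zero component. By Section 3.2, this is $\mathcal P_N$ alone if $\epsilon=0$, and $\mathcal P_N,\mathcal P_{N-2},\dots$ otherwise. We have proved the following.

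**Result 1.** *For every $N\ge1$ and every real $\kappa\neq0$, the minimal linear differential equation of $Z_N(t)$ with rational coefficients has order*

$$
\binom{N+2}{2}\quad(\xi=1),\qquad\qquad
\sum_{k=0}^{\lfloor N/2\rfloor}\binom{N-2k+2}{2}=\Big\lfloor\frac{(N+2)(N+4)(2N+3)}{24}\Big\rfloor\quad(\xi\ne1).\tag{3.14}
$$

*For $\xi=1$ the equation is irreducible.*

The closed form of the sum holds for $N=0,1$, and both sides increase by $\binom{N+2}{2}$ from $N-2$ to $N$. The orders are $3,6,10,15,\dots$ in the first case and $3,7,13,22,\dots$ in the second. The equation itself is the first linear relation among $P,\nabla P,\nabla^2P,\dots$, where $P$ is the polynomial (3.8).

For $\xi=1$, the formal solutions of the minimal equation arise by inserting a general combination of $f_+,f_-,f_0$ into $P_{N,0}$. They carry the exponentials

$$
e^{\,n_+q_++n_-q_-},\qquad n_\pm\ge0,\quad n_++n_-\le N.\tag{3.15}
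$$

These are all distinct, so the order equals the number of instanton sectors.

### 3.5 Absence of Ising coupling

Let $\kappa=0$ and $\xi=1$. Equation (3.5) remains valid. For $n\ge1$ it expresses $b_n$ directly as a quadratic form, so $Z_N$ is still homogeneous of degree $N$ in $Z,Z',Z''$. For $n=0$ it becomes the constraint $2ZZ''-Z'^2-tZ^2=0$.

Writing $Z=\psi^2$, the constraint is the Airy equation $\psi''=t\psi/4$. Thus $Z_N$ is a homogeneous polynomial of degree $2N$ in $\psi$ and $\psi'$, and it is non-zero by (2.11). The Airy equation has Galois group $SL_2$ [16], so its symmetric powers are irreducible. The minimal order is therefore exactly $2N+1$.

This agrees with (3.15), where only $n_+-n_-$ matters when $\kappa=0$. The Ising coupling lifts that degeneracy. Both theories give order three at $N=1$, and their orders differ for every $N\ge2$.

## 4 Loop functions

Assume $Z_N(t)\neq0$. The loop functions, including their disconnected parts, are

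$$
w(\ell_1,\dots,\ell_n)=\Big\langle\prod_{a=1}^n\frac1N\sum_{i=1}^Ne^{-\ell_ax_i}\Big\rangle .\tag{4.1}
$$

The physical length of a loop is $(N/g_s)^{1/3}\ell$. For $N=1$, (4.1) reduces to the result $Z(t-\sum_a\ell_a)/Z(t)$ of Ref. [9].

### 4.1 General amplitudes

Replace $\omega(x)$ by $\omega(x)\prod_a(1+J_ae^{-\ell_ax})$ in (2.3). The coefficient of $J_1\cdots J_n$ is then $N^nZ_N\,w(\ell_1,\dots,\ell_n)$.

For a subset $\alpha\subset\{1,\dots,n\}$, put $J_\alpha=\prod_{a\in\alpha}J_a$ and $\ell_\alpha=\sum_{a\in\alpha}\ell_a$. Applying (2.9) to the modified weight gives

$$
w(\ell_1,\dots,\ell_n)=\frac{1}{N^nZ_N}\,\partial_{J_1}\cdots\partial_{J_n}\operatorname{Pf}\mathsf M(J)\Big|_{J=0},\tag{4.2}
$$

where

$$
\mathsf M(J)_{*k}=\sum_\alpha J_\alpha\,\phi_k(\ell_\alpha),\qquad
\mathsf M(J)_{jk}=\sum_{\alpha,\alpha'}J_\alpha J_{\alpha'}\,\mu_{jk}(\ell_\alpha,\ell_{\alpha'}).
$$

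Here $\mu_{jk}(\ell,\ell')$ is the integral (2.8) with $e^{-\ell x-\ell'y}$ inserted. The factor $e^{-\ell'(x+y)}$ simply shifts $t$ by $-\ell'$. By (3.6),

$$
\mu_{jk}(\ell,\ell')=p_{jk}(-\partial_\ell,-\partial_{\ell'})\,Z(t-\ell)Z(t-\ell')-2(-1)^k(-\partial_\ell)^{j+k}\,G(t-\ell';\ell-\ell'),\tag{4.3}
$$

where the first argument of $G$ now shows its dependence on $t$. Equations (3.4), (4.2) and (4.3) give every loop function, for every $N$, in terms of $Z$ and the single quadrature $G$.

Consider the disk amplitude. Let $\Lambda_{jk}=\partial\operatorname{Pf}\mathsf M/\partial\mathsf M_{jk}$ for $j<k$. The first-order variation of $\mathsf M_{jk}$ is $\mu_{jk}(\ell,0)-\mu_{kj}(\ell,0)$, so

$$
NZ_N\,w(\ell)=U_N(\partial_\ell)\,Z(t-\ell)+R_N(\partial_\ell)\,G(\ell),\qquad
R_N(z)=4\!\!\sum_{\substack{j<k\\ j+k\ \mathrm{odd}}}\!\!(-1)^k\Lambda_{jk}\,z^{j+k}.\tag{4.4}
$$

The polynomial $U_N$ collects the terms from $p_{jk}$ and from the row $*$, and its coefficients do not depend on $\ell$. For $N\ge2$ we have $\Lambda_{N-2,N-1}=Z_{N-2}$, so the leading term of $R_N$ is $4(-1)^{N-1}Z_{N-2}\,z^{2N-3}$. For example, at $N=2$,

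$$
2Z_2\,w(\ell)=Z'(t)\,Z(t-\ell)-3Z(t)\,Z'(t-\ell)-4G'(\ell).\tag{4.5}
$$

### 4.2 The Wheeler–DeWitt equation

Let $N\ge2$, and fix $t$ with $Z_N(t)Z_{N-2}(t)\ne0$. This excludes only a discrete set, and it excludes no real $t$ when $\xi=0$.

We now work with modules over $\mathbb C(\ell)$. Let $\mathcal A$ be the span of $\phi_0,\phi_1,\phi_2$, which is irreducible of dimension three by Section 3.4. Put

$$
\mathcal B=\mathcal A\oplus\epsilon\,\mathbb C(\ell),\qquad \mathcal D=2\kappa\,\partial_\ell+\ell .
$$

By (3.3), $G'\equiv-\ell G/2\kappa$ modulo $\mathcal B$. Hence (4.4) takes the form

$$
w=a(\ell)\,G+b,\qquad b\in\mathcal B,\tag{4.6}
$$

where $a$ is a polynomial of degree exactly $2N-3$. All derivatives of $w$ lie in $\mathcal B+\mathbb C(\ell)G$, whose dimension does not grow with $N$. It remains to show that no further reduction occurs.

We first show that **$\mathcal Dv=\sigma$ has no solution $v\in\mathcal A$**. Suppose that $v=\sum_kv_k(\ell)\phi_k$ is one. We have

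$$
\phi_k'=-\phi_{k+1},\qquad \phi_3=\kappa\phi_2+(t-\ell)\phi_1+\tfrac12\phi_0 .
$$

Comparing coefficients of the $\phi_k$ gives a system $2\kappa\,\mathbf v'=M(\ell)\mathbf v+\mathbf s$, with a polynomial matrix $M$ and $\mathbf s=(s_0,s_1,s_2)$. A rational solution of such a system has no poles, so the $v_k$ are polynomials.

The system depends on $\xi$ only through the constants $s_k$. We may therefore keep these constants and take the $\phi_k$ to be integrals over the path $C$, which avoids the origin. For a Laurent polynomial $h(x)$, put $\hat h(\ell)=\int_Ch\,e^{-\ell x}\omega\,dx$. Then:

- Multiplication by $\ell$ acts as $h\to h'+h\,\omega'/\omega$.
- The derivative $\partial_\ell$ acts as $h\to-xh$.
- The map $h\to\hat h$ is injective, since Laplace's method gives $\hat h/\hat1\sim h(x_*)$ as $t-\ell\to+\infty$, with $x_*$ evaluated at $t-\ell$.

So $v=\hat h$ for a Laurent polynomial $h$ that satisfies

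$$
h'+\Big(-\frac1{2x}+t-\kappa x-x^2\Big)h=s_0+s_1x+s_2x^2.\tag{4.7}
$$

If $h\ne0$, its highest power is at most $0$, because the term $-x^2h$ raises the degree by two. If its lowest power is $x^p$, the left-hand side contains $x^{p-1}$ with a coefficient proportional to $p-\frac12\neq0$, which forces $p\ge1$. These conditions are incompatible, so $h=0$ and $S=0$. By (3.1), $Z$, $Z'$ and $Z''$ then all vanish at $t$. This makes $Z$ identically zero, contradicting (2.11).

Likewise, **$\mathcal Dv=\epsilon$ has no rational solution if $\epsilon\ne0$**. A solution would have to be a polynomial, and $\mathcal D$ raises the degree of a non-zero polynomial by one.

These two facts and (3.3) show that $G\notin\mathcal B$. Now let $\mathcal W$ be the module spanned by the derivatives of $w$. It contains

$$
\mathcal D(w/a)=\epsilon+\sigma+\mathcal D(b/a)\in\mathcal B .
$$

By the same two facts, this element has a non-zero component in $\mathcal A$, and also in $\mathbb C(\ell)$ if $\epsilon\neq0$. It therefore generates all of $\mathcal B$. By (4.6), $\mathcal W$ also contains $G$. Thus $\mathcal W=\mathcal B\oplus\mathbb C(\ell)G$ as a vector space, and we have proved the following.

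**Result 2.** *Let $N\ge2$ and $Z_N(t)Z_{N-2}(t)\neq0$. The minimal linear differential equation in $\ell$ with rational coefficients for the all-genus disk amplitude has order exactly four for $\xi=1$, and exactly five for $\xi\ne1$.*

To write the equation for $\xi=1$, use (2.7), (3.3) and (4.4) to express the derivatives as $w^{(j)}=\mathbf a_j(\ell)\cdot(\phi_0,\phi_1,\phi_2,G)$, with polynomial row vectors $\mathbf a_j$. The Wheeler–DeWitt equation is the vanishing of a $5\times5$ determinant,

$$
\det\big(\,w^{(j)}(\ell)\ \big|\ \mathbf a_j(\ell)\,\big)_{j=0,\dots,4}=0.\tag{4.8}
$$

The coefficient of $w^{(4)}$ is non-zero by Result 2. For $\xi\ne1$, one adds the constant function as a fifth component and takes $j=0,\dots,5$.

The coefficient of $G$ in (4.8) must vanish by itself. It follows that $a(\ell)\,e^{-\ell^2/4\kappa}$ is an exact solution of the Wheeler–DeWitt equation. This Gaussian mode is singular as the Ising coupling goes to zero, and it is absent from the third-order equation at $N=1$.

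## 5 Magnetic field

The spin flip acts as $X\to-X$. We break it by adding $H\operatorname{tr}X$ to the rescaled exponent. This gives the two spin states different cosmological constants, as a magnetic field does. The Gaussian integral over $X$ now leads to (2.3) with

$$
\omega(x)\to\omega(x)\,e^{\eta/x},\qquad \eta=H^2/4\neq0.\tag{5.1}
$$

We integrate over the path $C$. The new factor is bounded on $C$ and tends to one at $x_*$. The part of $C$ other than $[1,\infty)$ contributes only $O(e^t)$ per eigenvalue. Hence (2.11) is unchanged.

The recursion (2.6) now holds for all integers $k$, with an extra term $-\eta\,m_{k-1}$ on the right. For $k=1$ it gives

$$
Z''''-\kappa Z'''-tZ''-\tfrac32Z'+\eta Z=0.\tag{5.2}
$$

For $k=0$ it expresses $m_{-1}$ as a linear form in $Z,Z',Z'',Z'''$.

The function $A(x)$ acquires the term $-\eta/x$, which is odd, so $A(x)+A(-x)$ does not change. Equations (3.2)–(3.5) therefore hold with two modifications. First, $\epsilon=0$, since $C$ has no finite endpoint. Second, $S(x)$ acquires a term $s_{-1}/x$ with $s_{-1}=-\eta\,m_{-1}$, so the sums over $k$ start at $-1$. Consequently $Z_N$ is a non-zero homogeneous polynomial of degree $N$ in $Z,Z',Z'',Z'''$, and the formulas of Section 4.1 remain valid.

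The formal solutions of (5.2) at infinity are

$$
t^{-1/2}e^{q_\pm}(1+\cdots),\qquad t^{-1/2}e^{\pm2\sqrt{\eta t}}(1+\cdots).\tag{5.3}
$$

The exponents $q_+$, $q_-$ and $2\sqrt{\eta t}$ are independent over the integers, so the exponential torus is $\{\operatorname{diag}(\tau_1,\tau_2,\tau_3,\tau_3^{-1})\}$. The formal monodromy exchanges the members of each pair in (5.3). The Wronskians of the two pairs behave as $t^{-1/2}e^{\kappa t}$ and $t^{-3/2}$. As in Section 3.3, the Galois group is therefore irreducible and connected.

The torus acts on the twelve off-diagonal matrix units with distinct non-trivial characters, so the group is $GL_4$. Its $N$-th symmetric power is irreducible, of dimension $\binom{N+3}{3}$, and the argument of Section 3.4 applies.

For the disk amplitude, $\mathcal B=\mathcal A$ is now irreducible of dimension four. The bracket in (4.7) acquires the term $-\eta/x^2$, and the right-hand side acquires $s_{-1}/x$. The highest power of $h$ is still at most $0$. Its lowest power satisfies $p-2\ge-1$, so again $h=0$ and $S=0$. This implies $m_{-1}=m_0=m_1=m_2=0$, hence $m_3=0$ and $Z\equiv0$, a contradiction. The rest of Section 4.2 is unchanged.

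**Result 3.** *In a non-zero field, on the path $C$, the minimal linear equation of $Z_N(t)$ is irreducible and has order exactly $\binom{N+3}{3}$. For $N\ge2$ and $Z_N(t)Z_{N-2}(t)\ne0$, the minimal Wheeler–DeWitt equation has order exactly five.*

The first number equals the dimension of the space of solutions of the two-matrix loop equations found in Ref. [14].

## 6 Summary and discussions

We have extended the non-perturbative solution of BPs with loops coupled to the critical Ising model from $N=1$ to every matrix size. The main tool is the first-order equation (3.3). Its Taylor coefficients evaluate all entries of the Pfaffian, and its solution is the only new function needed for the loop amplitudes.

Two effects of the spins appear only for $N\ge2$. The order of the equation for the partition function grows quadratically in $N$, whereas it grows linearly without the Ising coupling and cubically in a magnetic field. In addition, the Wheeler–DeWitt equation gains a Gaussian mode, after which its order no longer depends on $N$.

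The same formulas cover a real and positive definition of the theory. It has the same perturbative expansion as the contour of Ref. [9], and differs from it by the instanton (2.12).

All our results are at fixed $N$. We have not studied the limit $N\to\infty$ at fixed $\lambda$ and $g_s$, where the precise value of $\gamma$ should become important. It would be interesting to extract the critical behavior of the spins from (3.8) in that limit, and to find a geometric meaning for the Gaussian mode in the string field theory.
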